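# Vanilla SVD Clustering in General Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The simplest spectral method for finding $k$ hidden clusters in a graph projects the adjacency matrix onto its $k$ leading singular vectors and groups the resulting points by distance. Whether this recovers the clusters of a general stochastic block model was left open by Vu. The question was raised again by Mao and Zhang, who treated the symmetric model. The difficulty is that well-separated clusters may produce fewer than $k$ visible eigenvalues, so the method also retains eigenvectors generated by heteroskedastic noise.

We answer the question with no assumption on the spectrum. Let $n$ be the number of vertices, $s$ the smallest cluster size, $\rho$ the largest edge probability and $\Delta$ the separation between clusters. We prove exact recovery in every model with $\Delta^2\gtrsim \rho(n/s)(k+\log^3 n)$. Under a degree condition, $\log^3 n$ improves to $\log n$, and we show that neither of the terms $k$ and $\log n$ can be removed. In particular, the separation conditions of McSherry and of Vu do not suffice for this algorithm.

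## 1 Introduction

Projecting data onto a few singular vectors before clustering is routine in network analysis, genomics and machine learning. A standard testing ground for this practice is the *stochastic block model*, or hidden partition model (McSherry, 2001).

- *Cluster structure.* The vertex set $[n]$ is divided into $k\ge2$ clusters $V_1,\dots,V_k$.
- *Observations.* Distinct vertices $u\in V_a$ and $v\in V_b$ are joined independently with probability $B_{ab}$, where $B\in[0,1]^{k\times k}$ is an arbitrary symmetric matrix. We observe the adjacency matrix $A$.
- *Goal.* Every cluster is to be recovered without error.

McSherry (2001) solved this problem under a separation condition, using random splitting and a combinatorial projection. Vu (2018) removed the combinatorial projection and weakened the condition, but kept the splitting. He singled out the rank-$k$ projection of $A$ itself, which he called SVD I, as the most natural algorithm, and left its analysis open. Mao and Zhang (2023) analyzed SVD I for balanced clusters with two edge probabilities. They asked whether it works for general cluster sizes and probabilities.

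The general case has an obstacle that the symmetric case lacks. Separation between clusters gives no lower bound on the $k$-th singular value of the mean matrix. Some of the $k$ retained eigenvectors may then lie at the edge of the noise spectrum, where there is no eigengap to support a perturbation argument. If one of them concentrates on a few vertices, those vertices are pulled away from their clusters.

### 1.1 Main contributions

Our starting point is an idea from the work of Zhou and Chen (2023) on heteroskedastic tensor clustering. They cut the spectrum at the noise level and control the part above the cut row by row, through a series of polynomials in the noise. This makes the least singular value irrelevant. Their algorithm discards the part below the cut, whereas SVD I keeps it. We therefore make the cut in the analysis and develop a new argument for the part below it.

1. *A guarantee for all block models.* We bound the row-wise error of SVD I, and deduce exact recovery, with no assumption on rank, eigengaps, condition number, cluster balance or the smallest edge probability (Theorems 1 and 2).
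2. *Matching lower bounds.* Both terms of our bound are necessary. SVD I can fail even when the conditions of McSherry and Vu hold with a diverging margin (Theorem 3).

**Paper organization.** Section 2 fixes the model and Section 3 states the algorithm. Section 4 presents the results, which are proved in the appendices. Sections 5 and 6 cover related work and remaining questions.

### 1.2 Notation

For a matrix, $\|\cdot\|$, $\|\cdot\|_{\rm F}$, $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_\infty$ are the spectral norm, Frobenius norm, largest row norm and largest entry modulus. Eigenvalues $\lambda_j$ and singular values $\sigma_j$ are listed in decreasing order. The transpose $\top$ involves no conjugation, and $e_u$ is a standard basis vector.

We write $u\sim u'$ when two vertices lie in the same cluster. The letters $C,c$ denote positive absolute constants that may change between occurrences, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. Throughout, $n$ is sufficiently large.

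## 2 Problem formulation

### 2.1 Models

Let $P_{uv}=B_{ab}$ for all $u\in V_a$ and $v\in V_b$, including $u=v$. Write
$$A=P+E,\qquad S_{uv}=P_{uv}(1-P_{uv}).$$
The matrix $P$ has rank at most $k$. The entries $E_{uv}$ with $u<v$ are independent and centered, with variances $S_{uv}$. We take $A_{uu}=0$. The upper bounds use only $|E_{uu}|\le1$, so they also allow independent loops.

### 2.2 Definitions

**Definition 1 (Size, density and separation).** Set
$$s=\min_a|V_a|,\qquad \rho=\max_{a,b}B_{ab},\qquad \Delta=\min_{u\not\sim v}\|Pe_u-Pe_v\|_2 .$$

**Definition 2 (Degree).** Let $d$ be the $k$-th largest of the $n$ numbers $d_u=\sum_vS_{uv}$.

When $\rho\le1/2$, the number $d_u$ is essentially the expected degree of $u$, up to a factor of two. A lower bound on $d$ constrains only $k$ vertices.

## 3 Algorithm: vanilla SVD

> **Algorithm 1: SVD I (Vu, 2018)**
>
> **input:** adjacency matrix $A$, number of clusters $k$.
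>
> 1. Let $U$ hold orthonormal eigenvectors of $A$ for the $k$ eigenvalues of largest modulus, with ties broken arbitrarily. Set $\widehat P=AUU^\top$.
> 2. Cluster the rows of $\widehat P$ by distances.

Let $D_{\sf in}$ be the largest distance between two rows of $\widehat P$ in the same cluster, and $D_{\sf out}$ the smallest distance between rows in different clusters. Following Vu, we call $\widehat P$ a *perfect representation* if $D_{\sf out}>0$ and $D_{\sf out}\ge4D_{\sf in}$. Step 2 then succeeds by thresholding the distances. It also succeeds by *single linkage*, which deletes the $k-1$ longest edges of a minimum spanning tree.

## 4 Main theory

### 4.1 Theoretical guarantees for exact clustering

**Theorem 1.** *Let $\rho>0$, and suppose that one of the following holds for a sufficiently large absolute constant $C$:*

1. $\Delta^2\ge C\rho\,\dfrac ns\,(k+\log^3n)$;
2. $\Delta^2\ge C\rho\,\dfrac ns\,(k+\log n)$ *and* $d\ge C\,\dfrac ns\,(k+\log^3n)$;
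3. $\Delta^2\ge C\rho\Big(\dfrac ns+\log n\Big)$, $\ \sigma_k(P)\ge C\sqrt{\rho n}$ *and* $\rho n\ge\log^2n$.

*Then, with probability $1-O(n^{-10})$, the matrix $\widehat P$ is a perfect representation and Algorithm 1 recovers all clusters exactly.*

Condition 1 is a pure separation condition, and it answers the question of Vu and of Mao and Zhang. Condition 2 is its sharp form. Condition 3 covers the easier case in which all $k$ signal eigenvalues exceed the noise level. The first two conditions rest on the following estimate.

**Theorem 2.** *There is an absolute constant $C$ such that the following hold with probability $1-O(n^{-10})$.*

*(a) If $d\ge C(n/s)(k+\log^3n)$, then*
$$\|\widehat P-P\|_{2,\infty}\le C\sqrt{\rho\,\frac ns\,(k+\log n)}.$$

*(b) In every model, $\|\widehat P-P\|_{2,\infty}\le C\sqrt{(n/s)(k+\log^3n)}$.*

**Remark 1.** Step 2 may be replaced by $\alpha$-approximate $k$-means, followed by assigning each row to its nearest center. Exact recovery then holds under Condition 1 or 2, with the bound on $\Delta^2$ multiplied by $\alpha$.

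**Comparisons with McSherry and Vu.** Let $\sigma^2=\max S_{uv}$, so that $\sigma^2\asymp\rho$ when $\rho$ is bounded away from one. Alongside conditions on density and size, the two splitting algorithms succeed when
$$\Delta\gtrsim\sigma\sqrt k\big(\sqrt{n/s}+\sqrt{\log n}\big)\ \ \text{(McSherry)},\qquad \Delta\gtrsim\sigma\sqrt{n/s}+\sqrt{\log n}\ \ \text{(Vu)}. \tag{1}$$
Suppose that $\sigma^2\asymp\rho$. Theorem 1 shows that SVD I succeeds under McSherry's condition whenever $k\ge\log^3n$. Given the degree condition, the same is true when $k\gtrsim\log n$ or $s\asymp n/k$.

**Other prior results.** For the symmetric model with probabilities $p>q$, Mao and Zhang (2023) require
$$(p-q)\sqrt{n/k}\gtrsim\sqrt{kp}\,\log^6n+\sqrt{\log n}.$$
In that model $\sigma_k(P)\ge(p-q)s$. Condition 3 therefore holds once $(p-q)\sqrt{n/k}\gtrsim\sqrt{p(k+\log n)}$ and $pn\ge\log^2n$, which removes the factor $\log^6n$.

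Taing and Levin (2026) study embeddings that retain noise eigenvectors. Their delocalization theorem assumes equal noise variances and large, well-separated signal eigenvalues. Theorem 2 needs neither.

**A glimpse of proof highlights.** Eigenvalues above $C\sqrt{\rho n}$ are handled by a series in the noise. Below that level, the proof has three ingredients.

- We bound the resolvent of $E$ without identifying its limit. It is enough that vertices in one cluster have comparable diagonal resolvent entries, so no stability theory for a self-consistent equation is needed.
- We transfer this bound to $A$, using only that the columns of $P$ are constant on clusters.
- Bounding the retained eigenvectors one at a time would lose a factor $k$. We instead delete a vertex and deflate the leading eigenspace of the remaining graph. This leaves a monotone scalar function. Outside a bounded number of short intervals, it allows all retained eigenvectors to be summed by Bessel's inequality.

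### 4.2 Necessity of the separation condition

**Theorem 3.** *There are absolute constants $c,C>0$ such that each of the following holds for some model with $P$ of full rank $k$. The conclusions hold with probability $1-o(1)$.*

*(a) Given any $k\ge4$, $s\le n/(4k)$ and $\rho\le1/2$ with $\rho s\ge k^3+C\log n$, there is a model with these parameters in which $\Delta^2\ge c\rho(n/s)k$ and $d\ge\rho n/8$, yet $D_{\sf in}>D_{\sf out}$.*

*(b) There is a model with $k=5$, $\rho\asymp1$, $d\asymp n$ and $s=\lfloor n^{1/80}\rfloor$ in which $\Delta^2\ge c\rho(n/s)\log n$, yet $D_{\sf in}>D_{\sf out}$.*

*(c) There is a model with $k=5$, $s=\lfloor n^{1/7}\rfloor$ and $\rho\asymp(\log n)/s$ in which $\Delta^2\ge c\rho(n/s)\log n$, yet single linkage returns a wrong partition.*

When $D_{\sf in}>D_{\sf out}$, no threshold separates distances within clusters from distances between them. Parts (a) and (b) show that both terms in Condition 2 are needed, even when the degree condition holds. In the range of part (a), Condition 1 is optimal up to a constant once $k\ge\log^3n$. In parts (b) and (c), $\Delta$ exceeds both thresholds in (1) by a diverging factor.

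## 5 Related work

Row-wise bounds for signal eigenvectors separated from the noise are well developed (Eldridge et al., 2018; Lei, 2019; Abbe et al., 2020; Bhardwaj and Vu, 2023). Mukherjee and Zhang (2024) analyze a power-iteration algorithm with a centering step. Truncating at the noise level was suggested by Vu (2018) for his splitting algorithm. Our treatment of the large eigenvalues follows the strategy of Zhou and Chen (2023), with a Neumann series, as in Eldridge et al. (2018), in place of their contour integrals.

Eigenvectors inside the noise spectrum are usually studied through local laws. These are available for Erdős–Rényi graphs (Erdős et al., 2013; He et al., 2019) and for block models with comparable variances or balanced clusters (Dumitriu and Zhu, 2018; Hwang et al., 2019). We use the Schur complement and continuity arguments of this literature.

The matrix $F$ in Appendix C.3, and the $\ell_2$ bound it yields, come from the study of the deterministic quadratic vector equation by Ajanki et al. (2019). We apply the idea directly to the random resolvent. The mechanism behind Theorem 3(c), in which degree fluctuations dominate a Gram matrix, was identified by Florescu and Perkins (2016).

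## 6 Discussion

We have shown that vanilla SVD recovers general hidden partitions under a separation condition alone. Under the degree condition, we have determined the worst-case order of the separation needed for a perfect representation.

Two questions remain. First, when $k\ll\log^3n$ and the degree condition fails, our upper and lower bounds on $\Delta$ differ by a factor of up to $\log n$. In particular, our guarantees do not reach graphs of degree $O(\log n)$. Second, our lower bounds concern clustering by distances. They leave open whether $k$-means applied to $\widehat P$ tolerates a smaller separation.

---

## A Proof of Theorems 1 and 2

### A.1 Notation and several key results

Write
$$\ell=\log n,\qquad \nu=n/s\ge k,\qquad \omega_0=\sqrt{\rho(k+\ell)}.$$
Let $\mathcal Z$ be the $k$-dimensional space of complex vectors that are constant on clusters. It contains the range of $P$. We use two thresholds and a scale:
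$$\tau_0=C_0\varepsilon^{-1}\sqrt{\nu(k+\ell^3)},\qquad \tau_1=C_2\sqrt{\rho n},\qquad K(x)=C_0\sqrt\nu/x .$$
The absolute constants $C_2$ and $C_0$ are fixed in Appendices B and C.3. The small absolute constant $\varepsilon$ is fixed last. Constants written $C$ do not depend on $\varepsilon$, while $C_\varepsilon$ may.

In this subsection and in Appendices B and C, we assume $\rho n\ge\ell^2$.

**Submodels.** A *submodel* is $\pm A$ or, when $s\ge8$, a matrix obtained from $\pm A$ by deleting at most three vertices. Its clusters have size at least $s/2$. We use the letters $A,P,E,S,\mathcal Z$ for any submodel, while $n,s,\rho$ and the thresholds keep their original values.

Fix a submodel and a vertex $u$. The superscript $(u)$ denotes deletion of row and column $u$. Let $p$ and $\xi$ be the $u$-th columns of $P$ and $E$ with the $u$-th entry deleted. These objects are padded with zeros when needed. Define
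$$G=(E-z)^{-1},\qquad M=(E^{(u)}-z)^{-1},\qquad \tau(A)=\max\{\tau_0,\lambda_{k+1}(A)\}.$$
Let $Q$ be the spectral projector of $A^{(u)}$ onto $(\tau(A^{(u)}),\infty)$. It has rank at most $k$. Let $R(z)$ equal $(z-A^{(u)})^{-1}$ on the range of $I-Q$, and zero on the range of $Q$. The objects $\tau(\cdot)$, $Q$ and $R$ are used only when $s\ge8$.

**The good event.** Let $\Theta=C\sqrt{\rho n}\ge\ell$. Let $\mathcal E$ be the event that $\|E\|\le\Theta$ and that, for every submodel and every $u$, the vector $\xi$ satisfies the following conclusions of Lemma 3 in Appendix E.

- Parts (b) and (c) hold for $M$, and part (a) holds for $M\mathcal Z$ and for the span of each column of $M$. This is required whenever $|\operatorname{Re}z|\le n$ and $n^{-2}\le\operatorname{Im}z\le n$.
- Part (a) holds for $(E^{(u)})^m\mathcal Z$ with $0\le m\le\ell$, and for the range of $Q$.
- Part (a) holds for the span of $R(x)p$ whenever $n^{-2}\le x-\tau(A^{(u)})\le n$.

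All these matrices and subspaces are independent of $\xi$. Apply Lemma 3 on grids of mesh $n^{-50}$ in $z$ and $x$, which involves fewer than $n^{110}$ events. Moving to the nearest grid point multiplies $M$ or $R(x)$ by $I+O(n^{-48})$. The resulting errors are absorbed by enlarging the constants, since $\rho\ge1/n$ and $\|M\|\ge1/(3n)$. Together with Lemma 4(a), this gives $\mathbb P(\mathcal E)\ge1-O(n^{-10})$.

**Proposition 1 (Above the threshold).** *On $\mathcal E$, for any submodel, let $V$ hold orthonormal eigenvectors for all eigenvalues of modulus greater than $\tau_1$. Then $V$ has at most $k$ columns, and*
$$\|V\|_{2,\infty}\le C\sqrt{(\nu+\ell)/n},\qquad \|AVV^\top-P\|_{2,\infty}\le C\sqrt{\rho(\nu+\ell)}.$$

For orthonormal eigenpairs $(\lambda_j,\psi_j)$ of a submodel, define
$$\mathsf W(A)=\max_u\sum_{j:\ \tau(A)\le\lambda_j\le\tau_1}\lambda_j^2\,\psi_j(u)^2 .$$

**Proposition 2 (Below the threshold).** *On $\mathcal E$, the full adjacency matrix satisfies $\mathsf W(\pm A)\le C_\varepsilon\,\nu\omega_0^2$.*

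### A.2 Main steps for proving Theorems 1 and 2

**Step 1: proving Theorem 2.** If $\rho n<\ell^2$, only part (b) applies. It follows from $\|\widehat P-P\|\le2\|E\|\le C\ell$.

Otherwise, split the $k$ retained eigenvalues by modulus.

- All eigenvalues of modulus above $\tau_1$ are retained, and Proposition 1 covers them.
- A retained positive eigenvalue is at least $\lambda_{k+1}(A)$, and likewise for $-A$. Those with modulus in $[\tau_0,\tau_1]$ therefore contribute a matrix with squared row norms at most $\mathsf W(A)+\mathsf W(-A)$.
- The rest contribute a matrix of norm at most $\tau_0$.

Hence
$$\|\widehat P-P\|_{2,\infty}\le C_\varepsilon\sqrt{\rho\nu(k+\ell)}+\tau_0\,\mathbf 1\{\sigma_k(A)<\tau_0\}.$$
This proves (b). Under the hypothesis of (a), we have $d\ge Ck\ell$, so Lemma 4(b) gives $\sigma_k(A)\ge\sqrt d/2\ge\tau_0$. This proves (a).

**Step 2: proving Theorem 1.** It suffices to show $\|\widehat P-P\|_{2,\infty}\le\Delta/10$.

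Under Condition 2, this is Theorem 2(a). Under Condition 3, Weyl's inequality gives $\sigma_k(A)>\tau_1$. Then $\widehat P=AVV^\top$, and Proposition 1 applies.

Under Condition 1 with $\rho>1/2$, use Theorem 2(b). Now let $\rho\le1/2$. In all clusters but at most one, $\|Pe_u\|_2\ge\Delta/2$, so
$$d_u\ge\|Pe_u\|_2^2/(2\rho)\ge\Delta^2/(8\rho).$$
Since $\Delta^2\le\rho^2n$, Condition 1 forces $s\ge2$. There are thus at least $(k-1)s\ge k$ such vertices, and Theorem 2(a) applies.

**Step 3: proving Remark 1.** We have $\|\widehat P-P\|_{\rm F}\le2\sqrt{2k}\,\|E\|$. The matrix of fitted centers is therefore within $C\sqrt{\alpha k\rho n}$ of $P$ in Frobenius norm. So each cluster contains a vertex whose center is within $C\sqrt{\alpha k\rho\nu}\le\Delta/10$ of its row of $P$. These $k$ centers are distinct, so there are no others. Every row of $\widehat P$ is within $\Delta/5$ of the center of its own cluster, and at least $4\Delta/5$ from the rest. ∎

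## B Proof of Proposition 1

**Step 1: bounding powers of the noise.** Put $\mu=\sqrt{(\nu+\ell)/n}$ and
$$a_m=\Theta^{-m}\sup\{\|E^mb\|_\infty:\ b\in\mathcal Z,\ \|b\|_2=1\}.$$
Then $a_0\le\sqrt{2/s}\le\sqrt2\,\mu$. Fix $u$ and a unit $b\in\mathcal Z$. Let $y_m=E^mb$, and let a tilde denote deletion of the $u$-th entry. By induction,
$$\tilde y_m=(E^{(u)})^m\tilde b+\zeta_m,\qquad \zeta_m=\sum_{i<m}y_i(u)(E^{(u)})^{m-1-i}\xi .$$
Thus $\|\zeta_m\|_2\le\Theta^m\sum_{i<m}a_i$ and $\|(E^{(u)})^m\tilde b\|_\infty\le\Theta^m\sum_{i\le m}a_i$. Moreover,
$$y_{m+1}(u)=E_{uu}y_m(u)+\xi^\top(E^{(u)})^m\tilde b+\xi^\top\zeta_m .$$
Apply Lemma 3(a) to the middle term, and use $\ell\le\Theta$ and $\omega_0\le\mu\Theta$. For $m\le\ell$ this gives
$$a_{m+1}\le C\mu+C\sum_{i\le m}a_i.$$
For $m>\ell$, we have $a_m\le1\le e^m\mu$. Hence $a_m\le C_*^{m+1}\mu$ for all $m$, with an absolute constant $C_*\ge e$. Choose $C_2$ so that $\tau_1=2C_*\Theta$.

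**Step 2: summing the series.** Since $\sigma_{k+1}(A)\le\|E\|<\tau_1$, the matrix $V$ has at most $k$ columns. Let $AV=V\Lambda$. Iterating $V=PV\Lambda^{-1}+EV\Lambda^{-1}$ yields
$$V=\sum_{m\ge0}E^m(PV\Lambda^{-1})\Lambda^{-m}.$$
The matrix $PV\Lambda^{-1}=V-EV\Lambda^{-1}$ has norm at most $2$, and its columns lie in $\mathcal Z$. Step 1 therefore gives $\|V\|_{2,\infty}\le C\mu$ and $\|EV\|_{2,\infty}\le C\Theta\mu$.

Finally,
$$AVV^\top-P=EVV^\top-P(I-VV^\top).$$
The last matrix has norm at most $\tau_1+\Theta$, and each of its rows is repeated at least $s/2$ times. As in McSherry (2001) and Vu (2018), its rows therefore have norm at most $C\sqrt{\rho\nu}$. ∎

## C Proof of Proposition 2

We work on $\mathcal E$. We may assume $\tau_0\le\tau_1$, since otherwise $\mathsf W=0$. For small $\varepsilon$, and all $x\in[\tau_0,\tau_1]$ with $K=K(x)$, we then have
$$\rho s\ge\ell^3,\qquad K^2\ell^3\le\varepsilon^2,\qquad s^{-1/2}\le CK\sqrt\rho. \tag{2}$$

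For $z=x+\mathrm i\eta$, put $\gamma_u=|G_{uu}|$, $h_u=\operatorname{Im}G_{uu}$ and $w=e_u-M\xi$. The Schur complement formula gives
$$G=M+G_{uu}ww^\top,\qquad Ge_u=G_{uu}w,\qquad 1/G_{uu}=E_{uu}-z-\xi^\top M\xi. \tag{3}$$
The Ward identity $\|Ge_u\|_2^2=h_u/\eta$ holds for the resolvent of any real symmetric matrix. It yields
$$\|w\|_2^2=\frac{h_u}{\eta\gamma_u^2}\le\frac1{\eta\gamma_u}. \tag{4}$$

### C.1 Several key lemmas

**Lemma 1 (Resolvent of the noise).** *Let $x\in[\tau_0,\tau_1]$ and $\varepsilon^{-2}\rho\ell K\le\eta\le n$. In every submodel and for every $u$,*
$$\gamma_u\le K,\qquad \|w\|_\infty\le1,\qquad |M_{vv}|\ge\tfrac34\gamma_v\ \ (v\ne u),\qquad \gamma_u\le2\gamma_{u'}\ \ (u'\sim u).$$

Given $\omega\ge\omega_0$, call $x\in[\tau_0,\tau_1]$ *admissible* if $x\ge C_0\varepsilon^{-2}\sqrt\nu\,\omega$. Set $\eta(x)=\varepsilon^{-2}\omega^2K(x)$. For admissible $x$, the value $\eta=\eta(x)$ lies in the range of Lemma 1, and
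$$\omega^2K/\eta=\varepsilon^2,\qquad \sqrt{\eta K}=K\omega/\varepsilon,\qquad \eta\le\omega\le x/100. \tag{5}$$

**Lemma 2 (Adding the signal).** *Let $x$ be admissible, $z=x+\mathrm i\eta(x)$ and $\widetilde G=(A-z)^{-1}$. The following hold in every submodel.*

*(a) Every $y\in G\mathcal Z$ satisfies $\|y\|_\infty\le CK\omega\|y\|_2$. The space $G\mathcal Z$ contains $\widetilde G\mathcal Z$ and the range of $G-\widetilde G$.*

*(b) $\|\widetilde G\|_{2,\infty}\le2\sqrt{K/\eta}$.*

*(c) $\gamma_u\|\widetilde GPe_u\|_2\le CK\omega/\eta$ for every $u$.*

For admissible $x$, call $I(x)=[x,x+100\eta(x)]$ a *window*. Since $\|\widetilde Ge_u\|_2^2=\sum_j\psi_j(u)^2/|\lambda_j-z|^2$, part (b) and (5) imply
$$\sum_{\lambda_j\in I(x)}\lambda_j^2\psi_j(u)^2\le Cx^2\eta K\le C_\varepsilon\nu\omega^2. \tag{6}$$
The inadmissible eigenvalues in $[\tau_0,\tau_1]$ also contribute at most $C_\varepsilon\nu\omega^2$ in total, because $\sum_j\psi_j(u)^2=1$.

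### C.2 Main steps for proving Proposition 2

The sum defining $\mathsf W$ involves at most $k+1$ distinct eigenvalues. Applying (6) with $\omega=\omega_0$ shows that every submodel satisfies
$$\mathsf W(A)\le C_\varepsilon k\,\nu\omega_0^2. \tag{7}$$
We will prove that every submodel with at most two deleted vertices satisfies
$$\mathsf W(A)\le C_\varepsilon\nu\omega^2,\qquad\text{where}\quad \omega^2=\omega_0^2+\frac{\ell^2}{\tau_0^2}\max_u\mathsf W(A^{(u)}). \tag{8}$$
Note that $\nu\ell^2/\tau_0^2\le\ell^2/(k+\ell^3)\le k^{-1/3}$. Three applications of (8), followed by (7), therefore prove the proposition.

To prove (8), let $\tau=\max\{\tau(A),C_0\varepsilon^{-2}\sqrt\nu\,\omega\}$. Only the eigenvalues in $[\tau,\tau_1]$ need to be considered. By interlacing, $\tau\ge\tau(A^{(u)})$ for every $u$.

**Step 1: bounding the deflated part of $\xi$.** Fix $u$. Proposition 1 for $A^{(u)}$ gives
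$$\|Q\|_{2,\infty}^2\le\mathsf W(A^{(u)})/\tau_0^2+C(\nu+\ell)/n.$$
By (2), $\ell^2(\nu+\ell)/n\le2\rho$. This proves the first bound below. The second follows from it and Lemma 3(a) with $y=Q\xi$:
$$\ell\|Q\|_{2,\infty}\le C\omega,\qquad \|Q\xi\|_2\le C\omega. \tag{9}$$

**Step 2: a scalar equation for the eigenvectors.** Define
$$\phi(z)=z-E_{uu}-\xi^\top R(z)\xi,\qquad \chi_u(x)=\phi(x)-\xi^\top R(x)p,\qquad q_u=Q\xi .$$
Let $(\lambda,\psi)$ be an eigenpair of $A$ with $\lambda>\tau$, and let $\tilde\psi$ be $\psi$ without its $u$-th entry. The rows of $A\psi=\lambda\psi$ other than row $u$ give
$$(I-Q)\tilde\psi=\psi(u)R(\lambda)(p+\xi).$$
Row $u$ reads $\lambda\psi(u)=(P\psi)(u)+E_{uu}\psi(u)+\xi^\top\tilde\psi$. Substituting, we obtain
$$\chi_u(\lambda)\,\psi(u)=(P\psi)(u)+q_u^\top\psi. \tag{10}$$
The term $(P\psi)(u)$ depends only on the cluster of $u$.

**Step 3: excluding two windows.** For $x>\tau$, the derivative $\phi'(x)=1+\|R(x)\xi\|_2^2$ is positive and nonincreasing. Call $x\in[\tau,\tau_1]$ *regular for $u$* if
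$$x\ge\tau+100\eta(\tau)\qquad\text{and}\qquad|\phi(x)|>10\eta(x)\phi'(x).$$
We claim that two windows cover all irregular points.

Let $x_*$ be the smallest irregular point in $[\tau+100\eta(\tau),\tau_1]$, if there is one. Since $\eta(\cdot)$ decreases, $x_*-\tau\ge100\eta(x_*)$. The spectral decomposition of $R$ then gives $\phi'\ge\phi'(x_*)/4$ on $I(x_*)$. For $x$ to the right of $I(x_*)$, it follows that
$$\phi(x)\ge\phi(x_*)+25\eta(x_*)\phi'(x_*)\ge15\eta(x_*)\phi'(x_*)\ge15\eta(x)\phi'(x).$$
So every irregular point lies in $I(\tau)\cup I(x_*)$.

**Step 4: evaluating $\chi_u$ at regular points.** Let $x$ be regular for $u$, and let $z=x+\mathrm i\eta(x)$. We claim that
$$\tfrac12\le\gamma_u|\chi_u(x)|\le2. \tag{11}$$

*Step 4.1: the quadratic term.* Put $\widetilde M=(A^{(u)}-z)^{-1}$ and $D=M-\widetilde M$. Since $R(z)=-\widetilde M(I-Q)$, identity (3) gives
$$-1/G_{uu}-\phi(z)=\xi^\top D\xi+\xi^\top\widetilde MQ\xi .$$
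By Lemma 2(a) for $A^{(u)}$, Lemma 3(a) and $K\ell\le\varepsilon$, we have $|\xi^\top y|\le C\omega\|y\|_2$ for all $y\in M\mathcal Z$.

The matrix $D$ is symmetric, its range lies in $M\mathcal Z$, and $\|D\|\le2/\eta$. Hence
$$\|D\xi\|_2=\sup_{\|g\|_2=1}|\xi^\top Dg|\le C\omega/\eta,\qquad |\xi^\top D\xi|\le C\omega\|D\xi\|_2\le C\omega^2/\eta .$$
By (9), also $|\xi^\top\widetilde MQ\xi|\le C\omega^2/\eta$. Using (5) and $\gamma_u\le K$, we get $|1+G_{uu}\phi(z)|\le C\varepsilon^2$.

The spectral decomposition of $R$ and regularity give $|\phi(z)-\phi(x)|\le\eta\phi'(x)\le|\phi(x)|/10$. Therefore
$$0.8\le\gamma_u|\phi(x)|\le1.2 .$$

*Step 4.2: the cross term.* Let $y=R(x)p$. Every eigenvalue of $A^{(u)}$ on the range of $I-Q$ is at most $x-\eta$, so $\|y\|_2\le\sqrt2\,\|\widetilde Mp\|_2$. The resolvent identity gives
$$y=-\widetilde Mp+Q\widetilde Mp-\mathrm i\eta\widetilde My .$$
Since $p$ is constant on clusters, Lemma 2(a) and (b) for $A^{(u)}$ yield
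$$\|y\|_\infty\le C\big(K\omega+\|Q\|_{2,\infty}+\sqrt{\eta K}\big)\|\widetilde Mp\|_2\le\frac{C\omega}{\ell}\|\widetilde Mp\|_2 .$$
The last inequality uses (2), (5) and (9). By Lemma 3(a), $|\xi^\top y|\le C\omega\|\widetilde Mp\|_2$.

Choose $v\sim u$ with $v\ne u$. Then $p=P^{(u)}e_v$, and Lemma 1 gives $|M_{vv}|\ge\frac38\gamma_u$. Lemma 2(c) for $A^{(u)}$ at the vertex $v$ shows that $\gamma_u\|\widetilde Mp\|_2\le CK\omega/\eta$. Thus $\gamma_u|\xi^\top y|\le C\varepsilon^2$, which completes the proof of (11).

**Step 5: comparing two vertices of one cluster.** Choose $u'\sim u$ with $\sum_{j\le k}\psi_j(u')^2\le2k/s$. By Step 3 and (6), the eigenvalues that are irregular for $u$ or for $u'$ contribute at most $C_\varepsilon\nu\omega^2$ at $u$.

Every remaining eigenvalue $\lambda_j$ exceeds $\lambda_{k+1}(A)$, so $j\le k$. Subtracting (10) at $u'$ from (10) at $u$ gives
$$\chi_u(\lambda_j)\psi_j(u)=\chi_{u'}(\lambda_j)\psi_j(u')+(q_u-q_{u'})^\top\psi_j .$$
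By (11) and Lemma 1, $|\chi_{u'}/\chi_u|\le8$ and $1/|\chi_u|\le2K(\lambda_j)$. Hence
$$\lambda_j|\psi_j(u)|\le8\tau_1|\psi_j(u')|+2C_0\sqrt\nu\,|(q_u-q_{u'})^\top\psi_j| .$$
Square and sum over these $j$. By Bessel's inequality and (9), the total is at most $C\tau_1^2k/s+C\nu\omega^2\le C\nu\omega^2$. This proves (8). ∎

### C.3 Proof of Lemma 1

Fix $x$, and let $\eta$ decrease from $n$ to $\eta_0=\varepsilon^{-2}\rho\ell K\ge n^{-2}$. Define
$$F_{uv}=\gamma_uS_{uv}\gamma_v,\qquad \Gamma=\|F\|,\qquad \delta=\rho\ell/\eta+\ell^2K .$$
Throughout, $\rho\ell K/\eta\le\varepsilon^2$, $K\ell\le\varepsilon$ and $K\delta\le2\varepsilon^2$.

Step 1 below produces an absolute constant $C_1\ge1$ that does not depend on $C_0$. We set $C_0=30C_1$. Consider the hypothesis
$$\|G\|_\infty\le2K,\qquad \gamma_u\le4\gamma_{u'}\ \ (u\sim u'),\qquad \|\gamma\|_2\le K\sqrt s,\qquad \Gamma\le8C_1. \tag{H}$$
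At $\eta=n$ we have $\|G+z^{-1}I\|\le Cn^{-3/2}$, so (H) holds strictly and $\Gamma\le1$. We show that if (H) holds on $[\eta,n]$, then it holds strictly at $\eta$, along with the claims of the lemma. Continuity then finishes the proof.

**Step 1: consequences of $\|G\|_\infty\le2K$.** Let $m=\|M\|_\infty/K$. Lemma 3(a) for the columns of $M$, together with the Ward identity, gives
$$\|M\xi\|_\infty\le C\varepsilon(\sqrt m+m).$$
By (3), $M_{vv'}=G_{vv'}-G_{uv}w_{v'}$. Hence $m\le2+C\varepsilon(\sqrt m+m)$, so $m\le3$ and $\|M\xi\|_\infty\le1/2$.

This holds for every $u$. By symmetry of $G$, for $v\ne u$,
$$|G_{uv}|\le\tfrac12\min\{\gamma_u,\gamma_v\},\qquad |M_{vv}-G_{vv}|\le\gamma_v/4. \tag{12}$$

Let $T=\sum_vS_{uv}\|Me_v\|_2^2$. Lemma 3(b), (4) and $\|M\|_{2,\infty}^2\le3K/\eta$ give
$$\eta T\le C(h_u/\gamma_u^2+\delta). \tag{13}$$
Since $Ge_v=Me_v+G_{uv}w$ and $\rho\|Ge_u\|_2^2\le2\rho K/\eta\le1$, we obtain
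$$(Sh)_u=\eta\sum_vS_{uv}\|Ge_v\|_2^2\le2\eta T+2\eta\|w\|_2^2\le C_1(h_u/\gamma_u^2+\delta). \tag{14}$$

**Step 2: comparing vertices within a cluster.** The quantity $\Sigma_u=z+\sum_vS_{uv}G_{vv}$ depends only on the cluster of $u$. By (3),
$$\frac1{G_{uu}}+\Sigma_u=E_{uu}+G_{uu}\sum_vS_{uv}w_v^2-\Big(\xi^\top M\xi-\sum_vS_{uv}M_{vv}\Big).$$
After multiplication by $\gamma_u$, the first two terms on the right have modulus at most $2K$ and $2\rho K/\eta$. By Lemma 3(c) and (12), the third has modulus at most
$$C\Big(\sqrt{\ell\gamma_u(F\gamma)_u}+\gamma_u\sqrt{\rho\ell T}+\frac{\rho\ell K}\eta+K\ell\sqrt{\frac{\rho\ell K}\eta}+K^2\ell^2\Big).$$

Under (H), the entries of $F\gamma$ vary by a factor of at most $4$ within a cluster. So $(F\gamma)_u\le4\sqrt{2/s}\,\Gamma\|\gamma\|_2\le CK$, and the first summand is at most $C\varepsilon$. The second is at most $C\varepsilon$ by (13). The others are at most $\varepsilon^2$. We conclude that
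$$|1+G_{uu}\Sigma_u|\le C\varepsilon\le1/3 .$$

This gives $\gamma_u\le2\gamma_{u'}$ for $u\sim u'$. It also gives $x\gamma_u\le4/3+(F\mathbf 1)_u$, whence
$$\|\gamma\|_2\le(4/3+8C_1)\sqrt n/x\le K\sqrt s/3,\qquad \gamma_u\le2\sqrt{2/s}\,\|\gamma\|_2\le K .$$
By (12), $\|G\|_\infty\le K$. It remains to improve the bound on $\Gamma$.

**Step 3: controlling the growth of $\Gamma$.** Put $\theta_u=h_u/\gamma_u$. Then (14) says that $F\theta\le C_1(\theta+\delta\gamma)$ entrywise.

Suppose that $\Gamma\ge2C_1$, and let $f\ge0$ be a unit Perron eigenvector of $F$. Taking the inner product with $f$ gives $f^\top\theta\le\delta\|\gamma\|_2$. By the eigenvector equation and Step 2, $f$ varies by a factor of at most $2$ within a cluster, so $\|f\|_\infty\le2\sqrt{2/s}$. Therefore
$$\sum_uf_u^2\theta_u\le2\sqrt{2/s}\cdot\delta K\sqrt s/3\le K\delta .$$

Next, $|\partial_\eta\gamma_u|\le|(G^2)_{uu}|\le h_u/\eta$. The function $\Gamma$ is locally Lipschitz in $\eta$. At almost every $\eta$ with $\Gamma\ge2C_1$,
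$$|\partial_\eta\Gamma|=|f^\top(\partial_\eta F)f|=2\Gamma\Big|\sum_uf_u^2\frac{\partial_\eta\gamma_u}{\gamma_u}\Big|\le\frac{2\Gamma K\delta}\eta .$$
The total variation of $\log\Gamma$ over this set of $\eta$ is at most
$$\int_{\eta_0}^n\frac{2K\delta}\eta\,d\eta\le\frac{2\rho\ell K}{\eta_0}+6K^2\ell^3\le8\varepsilon^2\le\log2 .$$
Since $\Gamma\le1$ at $\eta=n$, we obtain $\Gamma\le4C_1$. ∎

### C.4 Proof of Lemma 2

Let $b\in\mathcal Z$ and $y=Gb$. By (3),
$$y_u=G_{uu}(b_u-\xi^\top Mb),\qquad Mb=y-y_uw .$$
So $\|Mb\|_\infty\le2\|y\|_\infty$ and, by (4), $\|Mb\|_2\le\|y\|_2+|y_u|/\sqrt{\eta\gamma_u}$. Lemma 3(a), (2) and (5) give, for every $u$,
$$|y_u-G_{uu}b_u|\le r:=C\big(K\omega\|y\|_2+\varepsilon\|y\|_\infty\big).$$

Choose $u'\sim u$ with $|y_{u'}|\le\sqrt{2/s}\,\|y\|_2$. Since $b_u=b_{u'}$ and $\gamma_u\le2\gamma_{u'}$,
$$\gamma_u|b_u|\le2\sqrt{2/s}\,\|y\|_2+2r,\qquad |y_u|\le2\sqrt{2/s}\,\|y\|_2+3r .$$
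Take the maximum over $u$, absorb the term $\varepsilon\|y\|_\infty$, and use (2). This yields
$$\|Gb\|_\infty+\max_u\gamma_u|b_u|\le CK\omega\|Gb\|_2. \tag{15}$$
Together with $G-\widetilde G=GP\widetilde G$, this proves (a).

For a unit vector $g$, apply (15) to $b=P\widetilde Gg$. Here $Gb=(G-\widetilde G)g$ has norm at most $2/\eta$. Taking the supremum over $g$ proves (c), and also gives
$$\|G-\widetilde G\|_{2,\infty}\le CK\omega/\eta=C\varepsilon\sqrt{K/\eta}.$$
Since $\|G\|_{2,\infty}\le\sqrt{K/\eta}$, part (b) follows. ∎

## D Proof of Theorem 3

**Step 1: the construction.** Let $|V_1|=s$ and $|V_2|=N=\lceil n/2\rceil-s$. Divide the other vertices evenly among $V_3,\dots,V_k$. For a small absolute constant $\kappa$ and a parameter $0<\delta\le1/(2k)$, set
$$B_{12}=B_{21}=\rho,\qquad B_{ab}=\kappa\rho\,(\tfrac12+a\delta)(\tfrac12+b\delta)\quad(a,b\ge3).$$
All other entries of $B$ are zero.

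Adding a generic multiple of the identity, of size at most $n^{-10}$, makes $B$ nonsingular. It changes the law of $A$ by $o(1)$ in total variation and has a negligible effect on $\Delta$. We may therefore analyze the unperturbed model.

The separation $\Delta$ is attained between $V_3$ and $V_4$. As $\delta$ varies, it takes every value in $(0,\kappa\rho\sqrt n/(8k)]$.

The matrix $A$ has two diagonal blocks. The first is bipartite, with an $s\times N$ biadjacency matrix $X$. The second is a rank-one matrix plus noise $E'$. We have $d\ge N\rho/2\ge\rho n/8$. By Lemma 4, with probability $1-o(1)$,
$$\sigma_k(A)\ge\sqrt{\rho n}/6,\qquad \|E'\|\le C\sqrt{\kappa\rho n}\le\sqrt{\rho n}/12. \tag{16}$$
The rows of $EU$ indexed by the second block have total squared norm at most $k\|E'\|^2$. Choosing the shortest such row in $V_3$ and in $V_4$ gives
$$D_{\sf out}\le\Delta+C\sqrt{\kappa\rho\nu k}. \tag{17}$$

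**Step 2: proving (a).** Take $\Delta=(\kappa/8)\sqrt{\rho\nu k}$, which is possible because $\rho s\ge k^3$. Let $\Pi$ project onto the vectors that are supported on $V_1$ and sum to zero. Since $\Pi A\Pi=0$,
$$A=\Pi A+A\Pi+(I-\Pi)A(I-\Pi).$$
The last term is $E'$ plus a matrix of rank at most three. Put $J=U^\top\Pi AU$. Weyl's inequality and (16) give $\sigma_{k-3}(J+J^\top)\ge\sqrt{\rho n}/12$. Consequently,
$$sD_{\sf in}^2\ge\|\Pi\widehat P\|_{\rm F}^2\ge\|J\|_{\rm F}^2\ge(k-3)\rho n/576 .$$
For small $\kappa$, comparison with (17) gives $D_{\sf in}>D_{\sf out}$.

**Step 3: locating a noise eigenvector when $k=5$.** The second block has one eigenvalue of order $\rho n$, which is much larger than $\sigma_2(X)\le\|E\|$. By (16), its other eigenvalues are not retained. The nonzero eigenvalues of the first block are $\pm\sigma_i(X)$.

So some retained eigenvector has eigenvalue $\pm\sigma_2(X)$ and restricts to $x/\sqrt2$ on $V_1$. Here $x$ is a unit eigenvector of $XX^\top$ for its second largest eigenvalue. For $u,v\in V_1$,
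$$\|\widehat Pe_u-\widehat Pe_v\|_2\ge c\sqrt{\rho n}\,|x_u-x_v|. \tag{18}$$

Let $Y=X-\mathbb EX$ and $o=\mathbf 1_s/\sqrt s$. Put
$$L=N\rho^2s,\qquad g=\rho\sqrt s\,Y\mathbf 1_N,\qquad W=YY^\top-N\rho(1-\rho)I,\qquad \beta=2\|g\|+\|W\|.$$
Then
$$H:=XX^\top-N\rho(1-\rho)I=Loo^\top+og^\top+go^\top+W .$$
By Markov's inequality, $\|g\|_2\le\rho s\ell\sqrt{N\rho}$ with probability $1-o(1)$.

Suppose that $L\ge4\beta$. Weyl's inequality gives $|\lambda_2(H)|\le\beta$. The eigenvector equation then gives $|o^\top x|\le2\beta/L$, and so $\lambda_2(H)\le x^\top Wx+6\beta^2/L$. For a unit $y\perp o$, restricting $H$ to the span of $o$ and $y$ gives $\lambda_2(H)\ge y^\top Wy-2\beta^2/L$. Thus
$$|o^\top x|\le\frac{2\beta}L,\qquad x^\top Wx\ge\max_{y\perp o,\ \|y\|_2=1}y^\top Wy-\frac{8\beta^2}L. \tag{19}$$

**Step 4: proving (b).** Choose $\rho<1/2$ with $\rho(1-\rho)=1/6$. The entries of $\sqrt6\,Y$ then have variance $1$ and fourth moment $3$. Hence $6W/\sqrt N$ is a sum of $N$ independent centered matrices, each of Frobenius norm at most $Cs/\sqrt N$. Its covariance is that of a GOE matrix $Z$ with off-diagonal variance one.

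We use Yurinskii's coupling (Pollard, 2002, Chapter 10, Theorem 10). A sum of independent centered vectors $\zeta_i\in\mathbb R^m$ can be coupled with a Gaussian vector of the same covariance so that their distance exceeds $3t$ with probability at most
$$Cb\,(1+|\log b|/m),\qquad b=mt^{-3}\sum_i\mathbb E\|\zeta_i\|_2^3.$$
With $t=s^{-10}$ and $m\le s^2$, we have $b\le Cs^{35}/\sqrt N\to0$. So $\|6W/\sqrt N-Z\|\le Cs^{-10}$ with probability $1-o(1)$.

It follows that $\beta\le Cs\ell\sqrt N$. By (19), $x$ is within $O(s^{-30})$ of a unit vector in $o^\perp$ that maximizes the quadratic form of $Z$ on $o^\perp$ up to $O(s^{-10})$.

The compression of $Z$ to $o^\perp$ is again GOE. Its top eigengap, multiplied by $s^{1/6}$, converges in law to an almost surely positive limit (Ramírez et al., 2011). The gap thus exceeds $s^{-2}$ with probability $1-o(1)$. So $x$ is within $O(s^{-4})$ of a top eigenvector of the compression.

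Up to sign, this eigenvector is uniform on the unit sphere of $o^\perp$. Therefore $\max_ux_u-\min_ux_u\ge\sqrt{(\log s)/s}$ with probability $1-o(1)$. By (18), $D_{\sf in}\ge c'\sqrt{\rho\nu\ell}$ for an absolute constant $c'$. Take $\Delta=(c'/2)\sqrt{\rho\nu\ell}$ and apply (17).

**Step 5: proving (c).** Take $\delta=1/10$ and $\rho=c_1\ell/s$, with $c_1$ a small constant. Then $\Delta\asymp\sqrt{\rho\nu\ell}$. Let $t=\sqrt{N\rho\log s}$, and split $W=D+W^\circ$ into its diagonal and off-diagonal parts. All statements below hold with probability $1-o(1)$.

For a fixed unit vector $y$, the form $y^\top W^\circ y$ is a sum of $N$ independent centered terms. Each has modulus at most $s$ and variance at most $2\rho^2$. Bernstein's inequality on a $1/4$-net of size $9^s$ gives
$$\|W^\circ\|\le C(\rho\sqrt{Ns}+s^2)\le t/1000$$
for small $c_1$.

The entries $D_{uu}=(1-2\rho)(\deg u-N\rho)$ are independent. Binomial moderate deviations give $\mathbb P(D_{uu}\ge at)=s^{-a^2/2+o(1)}$ for fixed $a>0$, and likewise for the lower tail. Hence:

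- $\|D\|\le1.42t$;
- the two largest entries of $D$ are $(\sqrt2+o(1))t$;
- at most $s^{0.03}$ entries exceed $1.4t$.

In particular, $\beta=O(\ell^2t)$ and $L\asymp t^2$, so $\beta^2/L=o(t)$.

Apply (19) with $y=(e_u-e_v)/\sqrt2$, where $u,v$ index the two largest entries of $D$. This gives $x^\top Dx\ge1.41t$. At least half of the squared mass of $x$ therefore lies on the indices with $D_{uu}>1.4t$. So $\|x\|_\infty\ge s^{-0.02}$.

At most $4s^{0.04}$ coordinates of $x$ exceed $s^{-0.02}/2$ in modulus. The sorted values $|x_u|$ thus contain a gap of at least $s^{-0.06}/8$. By (18), $V_1$ splits into two nonempty sets at distance at least $c\sqrt{\rho n}\,s^{-0.06}$. By (17), this exceeds $D_{\sf out}=O(\sqrt{\rho n\ell/s})$.

Single linkage can return the true partition only if each cluster is connected by edges of length at most $D_{\sf out}$. It therefore fails. ∎

## E Technical lemmas

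**Lemma 3.** *Let $\xi$ have at most $n$ independent centered real coordinates, with $|\xi_v|\le1$ and variances $\varsigma_v\le\rho$. Let $\mathcal W$ be a fixed complex subspace of dimension at most $r$. Let $M$ be a fixed complex symmetric matrix, and put $T=\sum_v\varsigma_v\|Me_v\|_2^2$. Each of the following holds with probability at least $1-n^{-200}$.*

*(a) For all $y\in\mathcal W$,* $\ |\xi^\top y|\le C\big(\sqrt{\rho(r+\ell)}\,\|y\|_2+\ell\|y\|_\infty\big)$.

*(b)* $T\le C\big(\|M\xi\|_2^2+\rho\ell\|M\|^2+\ell^2\|M\|_{2,\infty}^2\big)$.

*(c) The deviation $|\xi^\top M\xi-\sum_v\varsigma_vM_{vv}|$ is at most*
$$C\Big(\sqrt{\ell\textstyle\sum_v\varsigma_v|M_{vv}|^2}+\sqrt{\rho\ell T}+\rho\ell\|M\|+\sqrt\rho\,\ell^{3/2}\|M\|_{2,\infty}+\ell^2\|M\|_\infty\Big).$$

*Proof.* We use Talagrand's inequality in the form of Klein and Rio (2005, Theorems 1.1 and 1.2). Let $Z=\sup_y\xi^\top y$, over a set of real vectors with $\|y\|_\infty\le b$ and $\sum_v\varsigma_vy_v^2\le\sigma^2$. Then
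$$\mathbb P(|Z-\mathbb EZ|\ge a)\le2\exp\Big(-\frac{a^2}{2\sigma^2+4b\,\mathbb EZ+3ba}\Big).$$
In particular, with probability at least $1-2e^{-t}$,
$$|Z-\mathbb EZ|\le\tfrac14\mathbb EZ+C(\sigma\sqrt t+bt). \tag{20}$$

For (a), the real and imaginary parts of vectors in $\mathcal W$ lie in a real space of dimension at most $2r$. Apply (20) to the vectors of that space with $\|y\|_2\le1$ and $\|y\|_\infty\le b$. For this set, $\mathbb EZ\le\sqrt{2\rho r}$ and $\sigma^2\le\rho$. A union bound over dyadic $b\in[n^{-1/2},1]$ proves (a).

For (b), take $Z=\|M\xi\|_2$, with $\sigma=\sqrt\rho\|M\|$ and $b=\|M\|_{2,\infty}$. Integrating (20) gives $\sqrt T=(\mathbb EZ^2)^{1/2}\le C(\mathbb EZ+\sigma+b)$. The lower tail in (20) gives $\mathbb EZ\le C(Z+\sigma\sqrt\ell+b\ell)$. These two bounds prove (b).

Part (c) is a case of the inequality of Giné et al. (2000), and we include a derivation. Bernstein's inequality handles the diagonal. Let $M^\circ$ be the off-diagonal part, and let $\xi'$ be an independent copy of $\xi$. By de la Peña and Montgomery-Smith (1995),
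$$\mathbb P(|\xi^\top M^\circ\xi|\ge a)\le C\,\mathbb P(|\xi^\top M^\circ\xi'|\ge a/C).$$
Conditionally on $\xi'$, Bernstein's inequality gives
$$|\xi^\top M^\circ\xi'|\le C\big(\sqrt\ell\,\|\operatorname{diag}(\varsigma)^{1/2}M^\circ\xi'\|_2+\ell\|M^\circ\xi'\|_\infty\big).$$
By (20), the first norm is at most $C(\sqrt{\rho T}+\rho\sqrt\ell\|M\|+\sqrt\rho\,\ell\|M\|_{2,\infty})$. By Bernstein's inequality, the second is at most $C(\sqrt{\rho\ell}\|M\|_{2,\infty}+\ell\|M\|_\infty)$. ∎

**Lemma 4.** *With probability $1-O(n^{-10})$, the following hold.*

*(a)* $\|E\|\le C(\sqrt{\rho n}+\sqrt\ell)$.

*(b) If $d\ge Ck\ell$, then $\sigma_k(A)\ge\sqrt d/2$.*

*Proof.* Part (a) follows from Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13), since the diagonal of $E$ has norm at most one.

For (b), choose a set $\mathcal T$ of $k$ vertices with $d_u\ge d$. The columns $a_v=A_{\mathcal T,v}$ with $v\notin\mathcal T$ are independent, and $\|a_v\|_2^2\le k$. Moreover,
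$$\mathbb E\sum_{v\notin\mathcal T}a_va_v^\top\succeq(d-k)I\succeq(d/2)I.$$
By the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1), the least eigenvalue of the sum is at least $d/4$, except with probability $ke^{-d/(16k)}$. ∎
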